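\documentclass[11pt]{amsart}
\usepackage{amsthm,amssymb,stmaryrd}
\usepackage[colorlinks,citecolor=blue,urlcolor=blue,linkcolor=blue]{hyperref}

\newtheorem*{theorem*}{Theorem}
\newtheorem*{question*}{Question}
\newtheorem*{MAIN}{Main Theorem}
\newtheorem*{CHAR}{Characterization Theorem}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{claim}{Claim}[theorem]
\theoremstyle{definition}
\newtheorem*{definition*}{Definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{setup}{Setup}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\HOD}{\mathrm{HOD}}
\newcommand{\gHOD}{\mathrm{gHOD}}
\newcommand{\Ord}{\mathrm{Ord}}
\newcommand{\dP}{\mathbb{P}}
\newcommand{\dQ}{\mathbb{Q}}
\newcommand{\dB}{\mathbb{B}}
\newcommand{\cP}{\mathcal{P}}
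\newcommand{\cW}{\mathcal{W}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\s}{\subseteq}
\newcommand{\res}{\mathbin{\upharpoonright}}
\newcommand{\cat}{{}^{\frown}}
\newcommand{\bv}[1]{\llbracket #1\rrbracket}
\DeclareMathOperator{\dom}{dom}
\DeclareMathOperator{\ran}{ran}
\DeclareMathOperator{\otp}{otp}
\DeclareMathOperator{\crit}{crit}
\DeclareMathOperator{\RO}{RO}

\title[HOD-supercompactness and weak covering]{HOD-supercompactness and the failure of weak covering on a club}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
From one supercompact cardinal we obtain a model of the HOD hypothesis where the first $\HOD$-supercompact cardinal $\kappa$ carries a club of cardinals $\theta$ that are measurable in $\HOD$ and satisfy $\theta^{+\HOD}<\theta^+$. This answers a question of Jakob--Kaplan--Poveda. Given a measurable cardinal above $\kappa$, we make every such $\theta^+$ measurable in $\HOD$ as well. More generally, we determine exactly which sets can contain the club and which values $\theta^+$ can take along it. The proofs use a cone homogeneous Radin-like forcing, defined from a family of Boolean endomorphisms.
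\end{abstract}

\maketitle

\section{Introduction}

How much of the universe of sets is definable? G\"odel's inner model $\HOD$ of hereditarily ordinal definable sets makes this question precise, and covering properties measure the answer. Say that \emph{weak covering} holds at a singular cardinal $\theta$ if $\theta$ is singular in $\HOD$ and $\theta^{+\HOD}=\theta^+$. Woodin showed that large cardinals leave only two possibilities for the eventual behavior of $\HOD$.

\begin{theorem*}[Woodin's HOD dichotomy \cite{Woo10}]
If $\delta$ is extendible, then either $\HOD$ is a weak extender model for the supercompactness of $\delta$, or every regular cardinal above $\delta$ is $\omega$-strongly measurable in $\HOD$.
\end{theorem*}

In the first case weak covering holds at all singular cardinals above $\delta$. The \emph{HOD hypothesis} excludes the second case (see \S\ref{sec:prelim} for definitions). Under this hypothesis the first conclusion already follows when $\delta$ is \emph{$\HOD$-supercompact}, and by Goldberg \cite{Gol24} strong compactness of $\delta$ suffices for weak covering above $\delta$. In particular, weak covering holds on a final segment of any extendible cardinal. This paper is about what can happen below the first $\HOD$-supercompact cardinal.

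\smallskip

Two kinds of failure have been studied. The first concerns successors. Cummings--Friedman--Golshani \cite{CFG15} used supercompact Radin forcing to make $\HOD$ compute successor cardinals incorrectly. With extender-based versions of that forcing, Gitik--Merimovich \cite{GM18} and Golshani \cite{Gols16} made the successors of the Radin points measurable, respectively inaccessible, in $\HOD$. The second kind concerns regularity. Building on work of Gitik \cite{Git86,Git99}, Ben-Neria--Unger \cite{BU17} produced a club of cardinals that are measurable in $\HOD$.

Goldberg and Poveda \cite{GOP24} combined the two failures on a club below a supercompact cardinal, and asked about $\HOD$-supercompact cardinals. Jakob--Kaplan--Poveda \cite{JKP26} then showed that, consistently with the HOD hypothesis, a $\HOD$-supercompact cardinal carries a club $C$ of $\HOD$-measurable cardinals. In their model $\HOD$ computes all cardinals correctly, and they left the following open.

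\begin{question*}[{\cite[Question~2]{JKP26}}]
Can one also have $\theta^{+\HOD}<\theta^+$ for every $\theta\in C$?
\end{question*}

We show that one can, with no increase in the large cardinal hypothesis.

\begin{MAIN}
Let $\kappa$ be supercompact. There is a class-generic extension in which the HOD hypothesis holds, $\kappa$ is the first $\HOD$-supercompact cardinal, and there is a club $C\s\kappa$ of cardinals such that for all $\theta\in C$:
\begin{enumerate}
\item $\theta$ is measurable in $\HOD$;
\item $\theta^{+\HOD}<\theta^+$.
\end{enumerate}
If there is an inaccessible (respectively, measurable) cardinal above $\kappa$, we may also arrange that $\theta^+$ is inaccessible (respectively, measurable) in $\HOD$ for all $\theta\in C$.
\end{MAIN}

In each case the hypothesis is optimal in consistency strength (Corollary~\ref{cor:optimal}). In fact we can describe all the possible behaviors of $\theta^+$ on a club.

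\begin{definition*}
Let $\kappa$ be inaccessible. A cardinal $\lambda>\kappa$ is \emph{admissible over $\kappa$} if it is regular and $\mu^{<\kappa}<\lambda$ for all $\mu<\lambda$. Let $A\s\kappa$ and $f\colon\kappa\to\kappa$. The pair $(A,f)$ is a \emph{supercompact pattern at $\kappa$ with value $\lambda$} if $\lambda$ is admissible over $\kappa$ and, for every cardinal $\chi\geq\lambda$, some normal fine measure on $\cP_\kappa(\chi)$ concentrates on
$$\{x\mid x\cap\kappa\in A\ \text{ and }\ \otp(x\cap\lambda)=f(x\cap\kappa)\}.$$
Equivalently, its ultrapower embedding $j$ satisfies $\kappa\in j(A)$ and $j(f)(\kappa)=\lambda$.
\end{definition*}

\begin{CHAR}
Assume $V=\gHOD$. For $A\s\kappa$ and $f\colon\kappa\to\kappa$ the following are equivalent:
\begin{enumerate}
\item $(A,f)$ is a supercompact pattern at $\kappa$.
\item In some set-generic extension, $\HOD=V$, $\kappa$ is $\HOD$-supercompact, and there is a club $C\s A$ in $\kappa$ consisting of cardinals $\theta$ with $\theta^+=f(\theta)$.
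\end{enumerate}
In \textup{(2)} the HOD hypothesis holds automatically, and $C$ can be taken to consist of $\HOD$-measurable cardinals.
\end{CHAR}

The obstacle identified in \cite{JKP26} is that one must lift supercompactness measures through an iteration without losing homogeneity. We avoid it by not iterating. We start with a product $\dQ$ of posets resembling Levy collapses. Each measure in a coherent sequence induces an endomorphism $T$ of the Boolean completion of $\dQ$, which expresses the effect of adding one Radin point. Our conditions are the nonzero elements $b$ with $b\leq T(b)$ for every such $T$. All the measures used belong to the ground model. The Prikry property comes from a commutation identity between the endomorphisms, and homogeneity comes from exchanging entries of conditions in $\dQ$. The ideas taken from earlier work are listed in \S\ref{sec:relation}.

\smallskip

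Section~\ref{sec:prelim} collects background. Section~\ref{sec:forcing} defines the forcing and computes cardinals along the generic club. Section~\ref{sec:hom} proves homogeneity. Section~\ref{sec:sc} shows that $\kappa$ is $\HOD$-supercompact in the extension and proves the Main Theorem. Section~\ref{sec:opt} proves the converse results and states a problem that we have not solved.

\section{Preliminaries}\label{sec:prelim}

\subsection*{Notations and conventions}
We write $p\leq q$ when $p$ is stronger than $q$. A poset is \emph{$\beta$-closed} if descending sequences of length less than $\beta$ have lower bounds. A \emph{measure} on $\cP_\alpha(\tau)$ is a normal fine $\alpha$-complete ultrafilter. For a countably complete ultrafilter $W$, the ultrapower embedding is $j_W\colon V\to M_W$. For a set of ordinals $x$, the increasing enumeration of $x$ is $e_x\colon\otp(x)\to x$. Basic facts on supercompactness are taken from \cite[\S22]{Kan09}. We also use Solovay's theorem \cite{Sol74} that $2^\chi=\chi^+$ for every singular strong limit $\chi$ above a supercompact cardinal.

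\subsection{HOD}
The following notions are due to Woodin \cite{Woo10}.

\begin{definition}\hfill
\begin{enumerate}
\item An inner model $N$ of ZFC is a \emph{weak extender model for the supercompactness of $\kappa$} if for every $\chi\geq\kappa$ there is a measure $U$ on $\cP_\kappa(\chi)$ with $\cP_\kappa(\chi)\cap N\in U$ and $U\cap N\in N$.
\item $\kappa$ is \emph{$\HOD$-supercompact} if for every $\chi>\kappa$ there is $j\colon V\to M$ with $\crit(j)=\kappa$, $j(\kappa)>\chi$, ${}^\chi M\s M$ and $\HOD^M\cap V_\chi=\HOD\cap V_\chi$.
\item A regular $\delta>\omega$ is \emph{$\omega$-strongly measurable in $\HOD$} if, for some $\eta$ with $(2^\eta)^{\HOD}<\delta$, no partition of $\delta\cap\mathrm{cof}(\omega)$ into $\eta$ stationary sets belongs to $\HOD$.
\item The \emph{HOD hypothesis} says that a proper class of regular cardinals are not $\omega$-strongly measurable in $\HOD$.
\end{enumerate}
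\end{definition}

\begin{fact}[Woodin {\cite[Theorem~193]{Woo10}}]\label{fact:woodin}
If the HOD hypothesis holds and $\kappa$ is $\HOD$-supercompact, then $\HOD$ is a weak extender model for the supercompactness of $\kappa$.
\end{fact}

\begin{fact}[Goldberg \cite{Gol24}]\label{fact:goldberg}
If $\delta$ is strongly compact, then either all sufficiently large regular cardinals are measurable in $\HOD$, or weak covering holds at every singular cardinal above $\delta$.
\end{fact}

The axiom $V=\gHOD$ of \cite{FHR15} says that $V$ is contained in the $\HOD$ of each of its set-generic extensions. It holds if every set of ordinals is coded into the continuum function arbitrarily high. Performing Laver's preparation and then such a coding, started sufficiently high, gives the following; see \cite{Rei07,FHR15}.

\begin{fact}\label{fact:prep}
If $\kappa$ is supercompact, there is a class-generic extension satisfying $V=\gHOD$ in which $\kappa$ is supercompact. A given inaccessible or measurable cardinal above $\kappa$ can be preserved as well.
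\end{fact}

\subsection{Forcing}
A poset is \emph{cone homogeneous} if any two conditions have extensions below which the poset is isomorphic. The next lemma is standard.

\begin{lemma}\label{lem:hod}
Let $G$ be generic for a set forcing $\dP$.
\begin{enumerate}
\item If $V=\gHOD$ and $\dP$ is cone homogeneous, then $\HOD^{V[G]}=V$.
\item If $\HOD^{V[G]}=V$, then $V[G]$ satisfies the HOD hypothesis.
\end{enumerate}
\end{lemma}

\begin{proof}
(1). The trivial condition decides every statement with ordinal parameters, so $\HOD^{V[G]}\s V$. The other inclusion is $V=\gHOD$.

(2). Let $\delta>|\dP|+\aleph_0$ be regular. In $V$, split $\delta\cap\mathrm{cof}(\omega)$ into $\delta$ stationary sets. They remain stationary in $V[G]$. The ordinals below $\delta$ that acquire cofinality $\omega$ form an ordinal definable set, which we add to the first piece. So $\delta$ is not $\omega$-strongly measurable in $\HOD^{V[G]}$.
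\end{proof}

\subsection{Supercompact patterns}
We need a version of Menas's fast function \cite{Men75}.

\begin{lemma}\label{lem:menas}
Let $(A,f)$ be a supercompact pattern at $\kappa$ with value $\lambda$. There is $m\colon\kappa\to\kappa$ such that for every $\chi\geq\lambda$ with $\chi^{<\kappa}=\chi$ there is $j\colon V\to M$ with $\crit(j)=\kappa$, ${}^\chi M\s M$, $\kappa\in j(A)$, $j(f)(\kappa)=\lambda$ and $j(m)(\kappa)>\chi$.
\end{lemma}

\begin{proof}
For $\alpha\leq\kappa$ and $\tau\geq f(\alpha)$, reading $\lambda$ for $f(\kappa)$, call a measure on $\cP_\alpha(\tau)$ \emph{apt} if it concentrates on those $x$ with $x\cap\alpha\in A$ and $\otp(x\cap f(\alpha))=f(x\cap\alpha)$. Let $m(\alpha)$ be the least cardinal $\tau\in[f(\alpha),\kappa)$ such that $\cP_\alpha(\tau)$ has no apt measure, or $0$ if there is none.

Given $\chi$, let $\tau=2^\chi$. Choose an apt measure $U$ on $\cP_\kappa(\tau)$ with $j_U(\kappa)$ least, and put $j=j_U$ and $M=M_U$. As ${}^\tau M\s M$, the model $M$ has apt measures on $\cP_\kappa(\tau')$ for all cardinals $\tau'\in[\lambda,\chi]$. If $M$ had an apt measure $U'$ on $\cP_\kappa(\tau)$, then $U'$ would be apt in $V$ and $j_{U'}(\kappa)<((2^\tau)^+)^M<j(\kappa)$, contrary to the choice of $U$. Hence $\chi<j(m)(\kappa)\leq\tau$.
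\end{proof}

\section{The main forcing}\label{sec:forcing}

\begin{setup}\label{setup}
Fix a supercompact pattern $(A,f)$ at $\kappa$ with value $\lambda$, and $m$ as in Lemma~\ref{lem:menas}. Let $S$ be the set of inaccessible $\alpha\in A$ such that $\alpha$ is closed under $f$ and $m$, and $f(\alpha)$ is admissible over $\alpha$. The members of $S\cup\{\kappa\}$ are called \emph{nodes}. Put $\lambda_\alpha=f(\alpha)$ for $\alpha\in S$, put $\lambda_\kappa=\lambda$, and let $I_\alpha=[\alpha,\lambda_\alpha)$.
\end{setup}

If $\alpha<\beta$ are nodes then $\lambda_\alpha<\beta$. Thus the intervals $I_\alpha$ are pairwise disjoint, and $\alpha$ is the only node in $I_\alpha$.

\subsection{The building blocks}

\begin{definition}
The poset $\dQ$ consists of the partial functions $p$ on $\bigcup_\alpha I_\alpha$ such that, for every node $\alpha$,
$$|\dom(p)\cap\lambda_\alpha|<\alpha\qquad\text{and}\qquad p(\mu)\in\cP_\alpha(\mu)\ \text{ for all }\mu\in\dom(p)\cap I_\alpha.$$
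It is ordered by reverse inclusion. For a node $\nu$, let $\dQ_{\leq\nu}$ and $\dQ_{>\nu}$ consist of the conditions whose domain is contained in, respectively disjoint from, $\lambda_\nu$.
\end{definition}

We have $\dQ\cong\dQ_{\leq\nu}\times\dQ_{>\nu}$. Since $\lambda_\nu$ is admissible over $\nu$, the poset $\dQ_{\leq\nu}$ has size $\lambda_\nu$, and it is $\lambda_\nu$-cc by the $\Delta$-system lemma. The poset $\dQ$ is separative, so we regard it as a dense subset of its completion $\dB=\RO(\dQ)$. We regard $\dB_\nu=\RO(\dQ_{\leq\nu})$ and $\RO(\dQ_{>\nu})$ as complete subalgebras of $\dB$.

Let $\nu\in S$ and let $\beta$ be the next node. Then $\dQ_{>\nu}$ is $\beta$-closed and $\lambda_\nu<\beta$. So for each dense open $D\s\dQ$,
\begin{equation}\label{eq:product}
\{r\in\dQ_{>\nu}\mid \{p\in\dQ_{\leq\nu}\mid p\cup r\in D\}\text{ is dense in }\dQ_{\leq\nu}\}\ \text{ is dense open.}
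\end{equation}
Say that $r\in\dQ_{>\nu}$ \emph{reduces} $b\in\dB$ to $c\in\dB_\nu$ if $b\wedge r=c\wedge r$. Such a $c$ is unique. By \eqref{eq:product} and closure, any fewer than $\beta$ elements of $\dB$ are simultaneously reduced by a dense open set of $r$.

\begin{definition}
A \emph{step} at a node $\alpha$ is a pair $d=(x,k)$ such that:
\begin{enumerate}
\item $x\in\cP_\alpha(\lambda_\alpha)$, the set $\nu_d:=x\cap\alpha$ is a member of $S$, and $\otp(x)=\lambda_{\nu_d}$;
\item $k\in\dQ_{\leq\alpha}\cap\dQ_{>\nu_d}$, and $k(\mu)=x\cap\mu$ for every $\mu\in x\cap I_\alpha$.
\end{enumerate}
Let $\Sigma_\alpha$ be the set of steps at $\alpha$. The step $d$ is \emph{applicable} to $p\in\dQ$ if
\begin{itemize}
\item $\dom(p)\cap\alpha\s\nu_d$ and $|\dom(p)\cap I_\alpha|<\nu_d$;
\item $\mu\in x$, $p(\mu)\s x$ and $|p(\mu)|<\nu_d$ for all $\mu\in\dom(p)\cap I_\alpha$.
\end{itemize}
In that case we put
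$$p\cat d=(p\res\alpha)\ \cup\ \{(e_x^{-1}(\mu),e_x^{-1}[p(\mu)])\mid\mu\in\dom(p)\cap I_\alpha\}\ \cup\ k\ \cup\ (p\res(\Ord\setminus\lambda_\alpha)).$$
\end{definition}

The four parts have domains inside $\nu_d$, $I_{\nu_d}$, $[\lambda_{\nu_d},\lambda_\alpha)$ and $\Ord\setminus\lambda_\alpha$ respectively, and $p\cat d\in\dQ$. Any assertion about $p\cat d$ includes the assertion that $d$ is applicable to $p$. Note that $|\Sigma_\alpha|\leq\lambda_\alpha$.

Informally, a step moves the entries of $p$ from $I_\alpha$ down to $I_{\nu_d}$. At $\mu$ it leaves the set $x\cap\mu$, whose order type is the new position of the old entry. In general $p\cat d$ does not extend $p$ in $\dQ$.

\begin{definition}\label{def:direction}
A \emph{direction} at $\alpha$ is an $\alpha$-complete ultrafilter $W$ on $\Sigma_\alpha$ such that:
\begin{enumerate}
\item[(a)] the identity represents in $M_W$ a pair of the form $d_W=(j_W[\lambda_\alpha],k_W)$;
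\item[(b)] for every dense open $D\s\dQ_{\leq\alpha}$, densely many $p\in\dQ_{\leq\alpha}$ satisfy $p\cat d\in D$ for $W$-almost all $d$.
\end{enumerate}
\end{definition}

By (a), $\crit(j_W)=\alpha$ and $M_W$ is closed under $\lambda_\alpha$-sequences. Also $\alpha\in j_W(S)$ and $j_W(f)(\alpha)=\lambda_\alpha$, so $M_W$ has the same $\dQ_{\leq\alpha}$ and the same steps at nodes up to $\alpha$. For every $p\in\dQ$ the step $d_W$ is applicable to $j_W(p)$, and
\begin{equation}\label{eq:pW}
p^W:=j_W(p)\cat d_W=(p\res\lambda_\alpha)\cup k_W\cup j_W(p\res(\Ord\setminus\lambda_\alpha)).
\end{equation}
In particular, almost every step is applicable to $p$.

\subsection{Coherent sequences of directions}
A \emph{coherent sequence} $\cW$ assigns to each node $\alpha$ a sequence $\cW(\alpha)=\langle W_{\alpha,i}\mid i<o(\alpha)\rangle$ of directions at $\alpha$ such that
$$j_{W_{\alpha,i}}(\cW\res\alpha)(\alpha)=\cW(\alpha)\res i\qquad\text{for all }i<o(\alpha).$$
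Clause (3) of the next lemma is a form of weak repeat point.

\begin{lemma}\label{lem:coherent}
There is a coherent sequence $\cW$ with $o(\kappa)>0$ such that, for arbitrarily large $\beth$-fixed points $\chi>\lambda$ of cofinality $\kappa$, there are $j\colon V\to M$ and $k^*$ satisfying:
\begin{enumerate}
\item $\crit(j)=\kappa$, $j(\kappa)>\chi$ and ${}^\chi M\s M$;
\item $\kappa\in j(S)$, $j(f)(\kappa)=\lambda$, $j(\cW)(\kappa)=\cW(\kappa)$ and $j(S)\cap(\kappa,\chi]=\emptyset$;
\item $d^*=(j[\lambda],k^*)$ is a step at $j(\kappa)$ in $M$, and $W^*=\{Y\s\Sigma_\kappa\mid d^*\in j(Y)\}$ is a direction at $\kappa$ contained in $\bigcup_{i<o(\kappa)}W_{\kappa,i}$.
\end{enumerate}
\end{lemma}

\begin{proof}
We first define $\cW(\alpha)$ by recursion on $\alpha\in S$. Given $\cW\res\alpha$, call a direction $W$ at $\alpha$ a \emph{candidate over} a sequence $u$ if $j_W(\cW\res\alpha)(\alpha)=u$. Having chosen $\langle W_{\alpha,l}\mid l<i\rangle$, let $W_{\alpha,i}$ be a candidate over this sequence that contains a set lying in no earlier $W_{\alpha,l}$. If there is none, stop and put $o(\alpha)=i$. Then $|o(\alpha)|\leq 2^{\lambda_\alpha}$, and
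\begin{equation}\label{eq:max}
\text{every candidate over $\cW(\alpha)$ is contained in }\textstyle\bigcup_{i<o(\alpha)}W_{\alpha,i}.
\end{equation}

Let $\chi>\lambda$ be a $\beth$-fixed point of cofinality $\kappa$, and take $j\colon V\to M$ from Lemma~\ref{lem:menas}. Then (1) holds and $\kappa\in j(S)$. No member of $j(S)$ lies in $(\kappa,\chi]$, because members of $j(S)$ are closed under $j(m)$. Put $u=j(\cW\res\kappa)(\kappa)$.

Since $\chi>2^\lambda$, the model $M$ contains every subset of $\cP(\Sigma_\kappa)$ and every function from $\Sigma_\kappa$ into $M$. Hence directions at $\kappa$ and candidates are the same in $M$ and $V$. So $u$ is a sequence of directions of length less than $(2^\lambda)^+$, each term is a candidate over its predecessors, and \eqref{eq:max} holds for $u$. There are only set many such $u$, so one of them occurs for arbitrarily large $\chi$. Let $\cW(\kappa)$ be this one. It remains to find $k^*$ for the corresponding $\chi$ and $j$.

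In $M$ we have $j(\dQ)\cong\dQ\times j(\dQ)_{>\kappa}$, and the second factor is $\chi^+$-closed. It contains $k_0=\{(j(\mu),j[\mu])\mid\mu\in I_\kappa\}$. The family of all $j(D)$, for $D\s\dQ$ dense open, belongs to $M$ and has size at most $2^\lambda$. By \eqref{eq:product} and closure there is $k^*\leq k_0$ in $j(\dQ)_{>\kappa}$ such that $\{p\in\dQ\mid p\cup k^*\in j(D)\}$ is dense for every such $D$.

Now $d^*$ is a step at $j(\kappa)$, and $j(p)\cat d^*=p\cup k^*$ for all $p\in\dQ$. So $W^*$ satisfies Definition~\ref{def:direction}(b). It satisfies (a) because the first coordinate of $d^*$ is $j[\lambda]$.

Let $N=M_{W^*}$, and let $\pi\colon N\to M$ be the factor map $\pi([g])=j(g)(d^*)$. It fixes every $\xi\leq\lambda$, since $\xi$ is represented by $(x,k)\mapsto\otp(x\cap\xi)$. As $\cP(\lambda)\s N$, it fixes $\cP(\lambda)$ and each of its members, and hence every relation on $\cP(\lambda)$ that lies in $N$. Therefore $\pi$ fixes every set whose transitive closure has size at most $2^\lambda$ in $N$.

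The sequence $\bar u=j_{W^*}(\cW\res\kappa)(\kappa)$ is such a set, so $\bar u=\pi(\bar u)=u$. Thus $W^*$ is a candidate over $u$. Now \eqref{eq:max} gives (3), and in particular $o(\kappa)>0$.
\end{proof}

Fix $\cW$ as in the lemma. From now on, ``direction'' means one of the $W_{\alpha,i}$ unless stated otherwise. We order these lexicographically by $(\alpha,i)$. By coherence, if $W'$ precedes $W$, then $W'$ is also a direction of the sequence $j_W(\cW)$ in $M_W$.

\subsection{The poset and the Prikry property}
For a direction $W$ and $b\in\dB$, put
$$T_W(b)=\bigvee\{p\in\dQ\mid p\cat d\leq b\text{ for $W$-almost all }d\}=\bigvee\{p\in\dQ\mid p^W\leq j_W(b)\}.$$
The set whose join is taken is closed under extension in $\dQ$, by \eqref{eq:pW}.

\begin{lemma}\label{lem:T}
Let $W$ be a direction at $\alpha$, and let $\nu$ be a node.
\begin{enumerate}
\item If $D\s\dQ$ is dense open, then densely many $p\in\dQ$ satisfy $p\cat d\in D$ for $W$-almost all $d$.
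\item $T_W\colon\dB\to\dB$ is a Boolean homomorphism.
\item If $\alpha\leq\nu$, then $T_W$ fixes every element of $\RO(\dQ_{>\nu})$, and for $c\in\dB_\nu$,
$$T_W(c)=\bigvee\{p\in\dQ_{\leq\nu}\mid p\cat d\leq c\text{ for $W$-almost all }d\}.$$
\item If $\alpha>\nu$, then $T_W$ fixes every element of $\dB_\nu$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1). A step at $\alpha$ does not alter the $\dQ_{>\alpha}$-part of a condition. So this follows from \eqref{eq:product} and Definition~\ref{def:direction}(b).

(2). Clearly $T_W$ preserves $0$, $1$ and finite meets. Applying (1) to the set of conditions below $b$ or below $\neg b$ gives $T_W(b)\vee T_W(\neg b)=1$.

(3). For $p\in\dQ_{\leq\nu}$ and $r\in\dQ_{>\nu}$ we have $(p\cup r)\cat d=(p\cat d)\cup r$. This gives the formula. It also gives $c\leq T_W(c)$ for all $c\in\RO(\dQ_{>\nu})$, and equality follows on taking complements.

(4). Almost every $d$ has $\nu_d>\nu$, and then $(p\cup r)\cat d=p\cup(r\cat d)$. Argue as in (3).
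\end{proof}

\begin{definition}
An element $b\in\dB$ is \emph{open} if $b\leq T_W(b)$ for every direction $W$, and \emph{fixed} if $b=T_W(b)$ for every direction $W$. The poset $\dP$ consists of the nonzero open elements, with the order of $\dB$.
\end{definition}

Open elements are closed under finite meets and arbitrary joins. So $b,b'\in\dP$ are compatible if and only if $b\wedge b'\neq0$, and $\dP$ is $\lambda$-cc. Fixed elements are closed under complements. If $c$ is fixed, a generic filter for $\dP$ contains exactly one of $c$ and $\neg c$. We will use two more observations, both immediate from the definition of $T_W$.
\begin{itemize}
\item[(O1)] Suppose $\cO\s\dQ$, and for each $p\in\cO$ and each direction $W$ we have $p\cat d\in\cO$ for $W$-almost all $d$. Then $\bigvee\cO$ is open.
\item[(O2)] If $b\in\dP$, $W$ is a direction and $Y\in W$, then $p\cat d\leq b$ for some $p\in\dQ$ and $d\in Y$.
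\end{itemize}

The following lemma contains the commutation argument.

\begin{lemma}\label{lem:plus}
If $b$ is open, then so is $b^+:=b\vee\bigvee_W T_W(b)$.
\end{lemma}

\begin{proof}
Suppose that $W'$ precedes $W$. Write $j=j_W$, and let $T'$ be the endomorphism of $j(\dB)$ defined from $W'$ in $M_W$. Let $W$ be a direction at $\alpha$. A step $d$ at a node $\leq\alpha$ depends on, and changes, only the part of a condition below $\lambda_\alpha$. So by \eqref{eq:pW},
\begin{equation}\label{eq:commute}
(p\cat d)^W=p^W\cat d,
\end{equation}
where the right side is computed in $M_W$.

Apply Lemma~\ref{lem:T}(1) first to $W$ and then to $W'$. We find that for densely many $p\in\dQ$ there is $c\in\{b,\neg b\}$ such that $(p\cat d)^W\leq j(c)$ for $W'$-almost all $d$. For such $p$ and $c$ we have $p\leq T_{W'}T_W(c)$, and \eqref{eq:commute} gives $p^W\leq T'(j(c))$. Thus densely many $p$ satisfy one of the following:
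\begin{enumerate}
\item[(i)] $p\leq T_{W'}T_W(b)$ and $p^W\leq T'(j(b))$;
\item[(ii)] $p\leq\neg T_{W'}T_W(b)$ and $p^W\leq\neg T'(j(b))$.
\end{enumerate}
By elementarity, $j(b)\leq T'(j(b))\leq j(b^+)$. If $p^W\leq j(b)$, then (ii) is impossible. If (i) holds, then $p^W\leq j(b^+)$. Therefore
$$T_W(b)\leq T_{W'}T_W(b)\leq T_W(b^+).$$

The first inequality yields $T_W(b)\leq T_{W'}(b^+)$. Since $b\leq T_W(b)$, the second yields $T_{W'}(b)\leq T_W(b^+)$. Finally, for any $W$ we have $b\leq T_W(b)\leq T_WT_W(b)\leq T_W(b^+)$. So every term in the join defining $b^+$ lies below $T_W(b^+)$, for every $W$.
\end{proof}

\begin{lemma}[Prikry property]\label{lem:prikry}
For every sentence $\varphi$ of the forcing language of $\dP$ there is a fixed element $\bv{\varphi}\in\dB$ such that a condition forces $\varphi$ if and only if it lies below $\bv{\varphi}$. Moreover, $\bv{\neg\varphi}=\neg\bv{\varphi}$.
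\end{lemma}

\begin{proof}
Let $b$ be the join of all conditions forcing $\varphi$. It is open. A condition $c$ that forces $\neg\varphi$ is disjoint from $b$, so for every $W$,
$$c\wedge T_W(b)\leq T_W(c)\wedge T_W(b)=T_W(0)=0.$$
Thus $c\wedge b^+=0$. By Lemma~\ref{lem:plus}, $b^+$ is either $0$ or a condition forcing $\varphi$. Hence $b^+=b$, which means that $b$ is fixed. Put $\bv{\varphi}=b$. A condition forces $\neg\varphi$ exactly when it is disjoint from $b$, which gives the last assertion.
\end{proof}

The next lemma replaces closure of the direct extension order.

\begin{lemma}\label{lem:factor}
Let $\nu\in S$ and let $\beta$ be the next node. Suppose that $c\in\dB_\nu$, $\mu<\beta$, and $b_\xi$ is open for each $\xi<\mu$. Put
$$R=\{r\in\dQ_{>\nu}\mid c\wedge r\leq b_\xi\text{ for all }\xi<\mu\}.$$
Then $\bigvee R$ is open.
\end{lemma}

\begin{proof}
Directions at nodes $\leq\nu$ fix $\bigvee R$, by Lemma~\ref{lem:T}(3). Let $W$ be a direction at a node above $\nu$, and let $r\in R$. Recall that $(p\cup r')\cat d=p\cup(r'\cat d)$ for $p\in\dQ_{\leq\nu}$, $r'\in\dQ_{>\nu}$ and almost all $d$. So by Lemma~\ref{lem:T}(1), densely many $r'\leq r$ in $\dQ_{>\nu}$ have the property that, for almost all $d$, the condition $r'\cat d$ reduces every $b_\xi$. Fix such an $r'$.

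Suppose that $r'\cat d\notin R$ for almost all $d$. Then for almost all $d$ there are $\xi<\mu$ and $p\leq c$ in $\dQ_{\leq\nu}$ with $p\cup(r'\cat d)\leq\neg b_\xi$. Since $W$ is $\beta$-complete, one pair $(\xi,p)$ works for almost all $d$. Hence
$$p\cup r'\leq T_W(\neg b_\xi)=\neg T_W(b_\xi)\leq\neg b_\xi,$$
contradicting $p\cup r'\leq c\wedge r\leq b_\xi$.

So $r'\leq T_W(\bigvee R)$. By density, $r\leq T_W(\bigvee R)$.
\end{proof}

\begin{lemma}\label{lem:preserve}
For every node $\nu$, the poset $\dP$ preserves the regularity of $\lambda_\nu$.
\end{lemma}

\begin{proof}
For $\nu=\kappa$ use the chain condition. Let $\nu\in S$, $\mu<\lambda_\nu$ and $b\in\dP$, and let $\dot h$ be forced to be a function from $\mu$ to $\lambda_\nu$. Choose $p\in\dQ_{\leq\nu}$ and $r\in\dQ_{>\nu}$ with $p\cup r\leq b$ such that $r$ reduces each $\bv{\dot h(\xi)=\eta}$, say to $c_{\xi,\eta}$.

For fixed $\xi$ the elements $c_{\xi,\eta}$ are pairwise disjoint. Since $\dB_\nu$ is $\lambda_\nu$-cc and $\lambda_\nu$ is regular, there is $\eta_0<\lambda_\nu$ with $c_{\xi,\eta}=0$ for all $\xi<\mu$ and $\eta\in[\eta_0,\lambda_\nu)$. So $r\leq\bv{\dot h(\xi)\neq\eta}$ for all these pairs. Lemma~\ref{lem:factor}, with $c=1$, gives an open $a\geq r$ that lies below all these elements. Then $a\wedge b$ is a condition forcing $\ran(\dot h)\s\eta_0$.
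\end{proof}

\subsection{The generic club}

\begin{definition}
Let $p\in\dQ$ and let $\mu$ be an ordinal. The \emph{trail} of $\mu$ in $p$ is the sequence of sets $z_0,z_1,\dots$ defined as follows. Put $z_0=\mu$. Given $z_l$, let $\mu_l=\otp(z_l)$. If $\mu_l\in\dom(p)$, put $z_{l+1}=e_{z_l}[p(\mu_l)]$; otherwise stop.
\end{definition}

If $\mu_l\in I_\alpha\cap\dom(p)$, then $\mu_{l+1}=\otp(p(\mu_l))<\alpha$. So a trail is finite, and at most one $\mu_l$ lies in any given $I_\alpha$. Extending $p$ in $\dQ$ can only prolong a trail. A step inserts a term.

\begin{lemma}\label{lem:trail}
Let $z_0,\dots,z_n$ be an initial segment of the trail of $\mu$ in $p$, and let $d=(x,k)$ be a step at $\alpha$ applicable to $p$.
\begin{enumerate}
\item If $\mu_l\notin I_\alpha$ for all $l<n$, then the trail of $\mu$ in $p\cat d$ begins with $z_0,\dots,z_n$.
\item If $\mu_l\in I_\alpha$ for some $l<n$, then it begins with
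$$z_0,\dots,z_l,\ e_{z_l}[x\cap\mu_l],\ z_{l+1},\dots,z_n.$$
The new term has order type $e_x^{-1}(\mu_l)\in I_{\nu_d}$.
\end{enumerate}
\end{lemma}

\begin{proof}
The ordinals $\mu_l$ with $l<n$ lie in $\dom(p)$, and $p\cat d$ agrees with $p$ on $\dom(p)\setminus I_\alpha$. This gives (1). In case (2) we have $(p\cat d)(\mu_l)=x\cap\mu_l$, which has order type $\bar\mu=e_x^{-1}(\mu_l)$, and $(p\cat d)(\bar\mu)=e_x^{-1}[p(\mu_l)]$. The new term is enumerated by $e_{z_l}\circ(e_x\res\bar\mu)$. So the term after it is $e_{z_l}[p(\mu_l)]=z_{l+1}$.
\end{proof}

Let $b_{\mu,z}$ be the join of all $p$ such that $z$ occurs in the trail of $\mu$ in $p$. It is open, by Lemma~\ref{lem:trail} and (O1). For a generic $G\s\dP$, put
$$\Gamma(\mu)=\{z\mid b_{\mu,z}\in G\}.$$

\begin{lemma}\label{lem:collapse}
If $o(\alpha)>0$, then $V[G]\models|\mu|=|\alpha|$ for all $\mu\in I_\alpha$.
\end{lemma}

\begin{proof}
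Any two members of $\Gamma(\mu)$ occur in a common trail. Hence the members of $\Gamma(\mu)\setminus\{\mu\}$ have distinct order types, all below $\alpha$. It suffices to show that they cover $\mu$.

Let $\xi<\mu$ and $b\in\dP$. By (O2) there are $p$ and a step $d=(x,k)$ at $\alpha$ with $\xi,\mu\in x$ and $p\cat d\leq b$. Since $(p\cat d)(\mu)=x\cap\mu$, the element $b\wedge b_{\mu,x\cap\mu}$ is a condition. It forces $\xi\in x\cap\mu\in\Gamma(\mu)$.
\end{proof}

Call $p\in\dQ$ \emph{tidy} if the trail of $\kappa$ in $p$ consists of ordinals in $S\cup\{0,\kappa\}$ and ends with $0$. For instance, $\{(\kappa,0)\}$ is tidy. Extending a tidy condition does not change this trail. By Lemma~\ref{lem:trail}, an applicable step $d$ at $\alpha$ inserts $\nu_d$ if $\alpha$ occurs in the trail, and leaves the trail unchanged otherwise. So the join $b_0$ of all tidy conditions belongs to $\dP$.

\begin{lemma}\label{lem:club}
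Suppose $b_0\in G$. Then $\Gamma=\Gamma(\kappa)\cap S$ is unbounded in $\kappa$. Every limit point $\theta<\kappa$ of $\Gamma$ belongs to $\Gamma$ and satisfies $o(\theta)>0$. Moreover, in $V[G]$ each such $\theta$ is a cardinal and $\theta^+=f(\theta)$.
\end{lemma}

\begin{proof}
Unboundedness follows from (O2) for a direction at $\kappa$: almost every step $d$ has $\nu_d$ above a given ordinal below $\kappa$, and satisfies $(p\cat d)(\kappa)=\nu_d$.

Fix a limit ordinal $\theta<\kappa$, a condition $b\leq b_0$ in $\dP$, and a tidy $p\leq b$. In this proof, ``trail'' means the trail of $\kappa$. If $\theta$ occurs in the trail in $p$ and $o(\theta)>0$, then $b\wedge b_{\kappa,\theta}$ is a condition forcing $\theta\in\Gamma$.

Suppose otherwise, and let $\gamma$ be the largest term of that trail below $\theta$. Let $\cO$ be the set of tidy $q$ such that the trail in $q$ has no term in $(\gamma,\theta)$, and either $\theta$ is not a term or $o(\theta)=0$. Then $p\in\cO$.

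Let $q\in\cO$ and let $W$ be a direction at $\alpha$. If $\alpha$ is not a term of the trail, steps at $\alpha$ leave the trail unchanged. If it is a term, then $\alpha\leq\gamma$ or $\alpha>\theta$. In the first case the inserted term is below $\gamma$. In the second it is above $\theta$ for almost all steps. By (O1), $\bigvee\cO$ is open. It is disjoint from $b_{\kappa,\nu}$ whenever $\gamma<\nu<\theta$. So $b\wedge\bigvee\cO$ is a condition forcing that $\theta$ is not a limit point of $\Gamma$. By density, the second assertion follows.

A limit point $\theta$ of $\Gamma$ is the supremum of the $\lambda_\nu$ for $\nu\in\Gamma\cap\theta$, so it is a cardinal in $V[G]$ by Lemma~\ref{lem:preserve}. Lemmas~\ref{lem:preserve} and~\ref{lem:collapse} then give $\theta^+=\lambda_\theta=f(\theta)$.
\end{proof}

\subsection{Relation with earlier constructions}\label{sec:relation}
Coherent sequences and repeat points come from the work of Radin and Mitchell \cite{Rad82,Mit82}, and supercompact Radin forcing from Foreman--Woodin \cite{FW91}. Forcing at many measurable cardinals at once, with finitely many non-direct extensions, goes back to Magidor \cite{Mag76}. The strategy of hiding a club from $\HOD$ by adding generic sequences at all its potential points is that of \cite{BU17,JKP26}, which use Gitik's iteration \cite{Git86}.

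Moving a Cohen-like part down to a reflected cardinal is a feature of Merimovich's extender-based Radin forcing \cite{Mer16}. Gitik--Merimovich \cite{GM18} obtain homogeneity by exchanging values of that part, and we adapt their idea in \S\ref{sec:hom}. Here the part at $\alpha$ has size less than $\alpha$. This gives the chain condition, and it allows the single condition $k^*$ to serve as a master condition. Finally, Lemma~\ref{lem:prikry} is an algebraic analogue of the fact that ultrafilters define extremally disconnected topologies on trees of finite sequences; see \cite{DGS88}.

\section{Homogeneity}\label{sec:hom}

Steps move an entry of a condition, but its current position can be found by following a trail. We can therefore replace it by another entry wherever it has gone.

\begin{theorem}\label{thm:hom}
$\dP$ is cone homogeneous.
\end{theorem}

\begin{proof}
Let $b,b'\in\dP$. Choose $p\leq b$ and $q\leq b'$ in $\dQ$. By adding entries with value $\emptyset$, we may assume that $p$ and $q$ have the same domain $\Delta$.

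Call $(t,t')\in\dQ\times\dQ$ \emph{matched} if $\dom(t)=\dom(t')$ and there are sequences $z^\mu_0,\dots,z^\mu_{l(\mu)}$, for $\mu\in\Delta$, such that:
\begin{enumerate}
\item[(a)] the trail of $\mu$ in $t$ begins with $z^\mu_0,\dots,z^\mu_{l(\mu)},p(\mu)$, and its trail in $t'$ begins with $z^\mu_0,\dots,z^\mu_{l(\mu)},q(\mu)$;
\item[(b)] the \emph{paths} $\{\otp(z^\mu_i)\mid i\leq l(\mu)\}$, for $\mu\in\Delta$, are pairwise disjoint;
\item[(c)] $t$ and $t'$ agree except possibly at the \emph{ends} $\otp(z^\mu_{l(\mu)})$ of the paths.
\end{enumerate}
The pair $(p,q)$ is matched, with $l(\mu)=0$ for all $\mu$.

In a matched pair, $t$ determines the sequences by (a), and then determines $t'$ by (a) and (c). Symmetrically, $t'$ determines $t$. So the matched pairs form the graph of a bijection $\phi\colon N\to N'$ between subsets of $\dQ$. Adding the same new entries to both members of a matched pair gives a matched pair. Hence $N$ and $N'$ are closed under extension, and $\phi$ is an order isomorphism.

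\begin{claim}\label{claim:matched}
If $(t,t')$ is matched and the step $d$ is applicable to both $t$ and $t'$, then $(t\cat d,t'\cat d)$ is matched.
\end{claim}

\begin{proof}[Proof of claim]
Let $d=(x,k)$ be a step at $\alpha$. The two new conditions have the same domain. We apply Lemma~\ref{lem:trail} to the initial segments in (a). A path that misses $I_\alpha$ is unaffected. If a path meets $I_\alpha$ in $\rho$, then the same set is inserted into both trails, and the path gains the ordinal $e_x^{-1}(\rho)$. This ordinal is the new end exactly when $\rho$ was the old end.

The added ordinals are distinct for distinct paths. They lie in $I_{\nu_d}$, which is disjoint from $\dom(t)$ and hence from all old paths. This gives (a) and (b). Finally, $t\cat d$ and $t'\cat d$ can differ only at old ends outside $I_\alpha$, and at the images under $e_x^{-1}$ of old ends inside $I_\alpha$. These are the new ends, so (c) holds.
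\end{proof}

By the claim and (O1), $a=\bigvee N$ and $a'=\bigvee N'$ are open. The map $\phi$ extends to an isomorphism $\Phi$ from the part of $\dB$ below $a$ onto the part below $a'$. For $c\leq a$ and any direction $W$,
$$a\wedge T_W(c)=\bigvee\{t\in N\mid t\cat d\leq c\text{ for $W$-almost all }d\},$$
and the analogous formula holds below $a'$. By Claim~\ref{claim:matched}, $\phi(t\cat d)=\phi(t)\cat d$ for almost all $d$. It follows that
$$\Phi(a\wedge T_W(c))=a'\wedge T_W(\Phi(c)).$$
Hence $c$ is open if and only if $\Phi(c)$ is open.

Put $c=b\wedge\Phi^{-1}(b'\wedge a')$. It is open, and it is nonzero because $p\leq c$. We have $c\leq b$ and $\Phi(c)\leq b'$, and $\Phi$ maps the cone of $\dP$ below $c$ isomorphically onto the cone below $\Phi(c)$.
\end{proof}

\section{Preserving $\HOD$-supercompactness}\label{sec:sc}

We continue to work under Setup~\ref{setup}.

\begin{theorem}\label{thm:sc}
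Let $G\s\dP$ be generic. Then $\kappa$ is supercompact in $V[G]$. If $V=\gHOD$, then $\kappa$ is $\HOD$-supercompact in $V[G]$.
\end{theorem}

\begin{proof}
Take $\chi$, $j\colon V\to M$, $k^*$ and $W^*$ as in Lemma~\ref{lem:coherent}. The results of \S\ref{sec:forcing} apply to $j(\dP)$ in $M$. There, $\kappa$ is a node, the next node is above $\chi$, $j(\dQ)_{\leq\kappa}=\dQ$ and $j(\dB)_\kappa=\dB$. The directions of $j(\cW)$ at nodes $\leq\kappa$ are those of $\cW$. By Lemma~\ref{lem:T}(3) they act on $\dB$ as they do in $V$, and by Lemma~\ref{lem:T}(4) the other directions fix $\dB$ pointwise. In particular, every $b\in\dP$ is also open in $j(\dB)$.

\begin{claim}\label{claim:master}
$b\wedge k^*\leq j(b)$ for every $b\in\dP$.
\end{claim}

\begin{proof}[Proof of claim]
Recall that $j(p)\cat d^*=p\cup k^*$ for $p\in\dQ$. Since $W^*$ satisfies Definition~\ref{def:direction}(b), for densely many $p\leq b$ in $\dQ$ the condition $p\cup k^*$ lies below $j(b)$ or below $\neg j(b)$. In the second case $\{d\mid p\cat d\leq\neg b\}$ belongs to $W^*$, and so to some $W=W_{\kappa,i}$. Then $p\leq T_W(\neg b)\leq\neg b$, which is absurd. So the first case holds for densely many $p\leq b$.
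\end{proof}

Let $Z=\cP_\kappa(\chi)^V$, and let $U_0\in V$ be the measure on $Z$ derived from $j$. We have $|Z|=\chi>|\dP|$, so by Solovay's theorem there are at most $2^\chi=\chi^+$ nice $\dP$-names for subsets of $Z$. For such a name $\dot X$, let
$$c(\dot X)=\bv{\,j[\chi]\in j(\dot X)\,}\in j(\dB),$$
computed in $M$. The poset $j(\dQ)_{>\kappa}$ is $\chi^+$-closed in $M$, and hence in $V$. So in $V$ we can build a descending sequence $\langle r_\zeta\mid\zeta<\chi^+\rangle$ in it, below $k^*$, such that each $c(\dot X)$ is reduced by some $r_\zeta$. Let $E(\dot X)\in\dB$ be the reduction. It is the same for all later terms of the sequence. Any $\chi$ many names are handled by a single $r_\zeta$.

The element $E(\dot X)$ is fixed. Indeed, let $r=r_\zeta$ reduce $c(\dot X)$, and let $W$ be a direction of $\cW$. In $M$ the map $T_W$ fixes both $r$ and $c(\dot X)$, so
$$T_W(E(\dot X))\wedge r=T_W(c(\dot X)\wedge r)=E(\dot X)\wedge r.$$
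In $V[G]$, define
$$U=\{\dot X^G\mid E(\dot X)\in G\}.$$

\begin{claim}
$U$ is an ultrafilter on $Z$ extending $U_0$, and $\dot X^G\in U$ holds exactly when $E(\dot X)\in G$.
\end{claim}

\begin{proof}[Proof of claim]
Suppose that $b$ forces $\dot X_0\cap\dot X_1\s\dot X_2$. Then $j(b)\wedge c(\dot X_0)\wedge c(\dot X_1)\leq c(\dot X_2)$. Taking the meet with a late $r_\zeta$ and using Claim~\ref{claim:master}, we get
$$b\wedge E(\dot X_0)\wedge E(\dot X_1)\leq E(\dot X_2).$$
So membership of $E(\dot X)$ in $G$ depends only on $\dot X^G$, and $U$ is closed under intersections and supersets. If $\dot Y$ is forced to be the complement of $\dot X$, then $E(\dot Y)=\neg E(\dot X)$, so $U$ contains exactly one of the two sets. Finally, $E(\check X)=1$ for $X\in U_0$.
\end{proof}

\begin{claim}
$U$ is closed under diagonal intersections.
\end{claim}

\begin{proof}[Proof of claim]
Given a $\chi$-sequence of members of $U$, fix in $V$ nice names $\langle\dot X_\xi\mid\xi<\chi\rangle$ for its terms. Let $\dot Y$ be a nice name forced to equal $\{x\in Z\mid\forall\xi\in x\ (x\in\dot X_\xi)\}$. Some $b\in G$ forces $E(\dot X_\xi)\in\dot G$ for all $\xi$. Since these elements are fixed, $b\leq E(\dot X_\xi)$ for all $\xi$.

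Let $r=r_\zeta$ reduce $c(\dot Y)$ and all the $c(\dot X_\xi)$. Then $b\wedge r\leq c(\dot X_\xi)$ for all $\xi$. The sequence $\langle c(\dot X_\xi)\mid\xi<\chi\rangle$ belongs to $M$. Lemma~\ref{lem:factor}, applied in $M$ at the node $\kappa$, gives an open $a\geq r$ with $b\wedge a\leq c(\dot X_\xi)$ for all $\xi$.

Thus $b\wedge a$ is a condition in $j(\dP)$ forcing $j[\chi]\in j(\dot X_\xi)$ for every $\xi<\chi$. That is, it forces $j[\chi]\in j(\dot Y)$. Hence $b\wedge r\leq c(\dot Y)$, and so $b\leq E(\dot Y)$.
\end{proof}

For $\gamma<\kappa$ the set $\{x\in Z\mid\gamma\s x\}$ belongs to $U_0$, so the last claim shows that $U$ is closed under intersections of length less than $\kappa$. It follows that $\kappa$ is regular in $V[G]$ and that $U$ generates a measure on $\cP_\kappa(\chi)$ there. Since $\chi$ can be taken arbitrarily large, $\kappa$ is supercompact in $V[G]$.

Now assume $V=\gHOD$. By Theorem~\ref{thm:hom} and Lemma~\ref{lem:hod}, $\HOD^{V[G]}=V$. Let $i\colon V[G]\to M^*$ be the ultrapower by $U$. Then $\crit(i)=\kappa$, $i(\kappa)>\chi$, and $M^*$ is closed under $\chi$-sequences in $V[G]$.

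In $V$, fix a relation $\lhd$ on $\chi$ with $(\chi,\lhd)\cong(V_\chi,\in)$. As $V_\chi^M=V_\chi$, we have $(x,\lhd)\cong(V_{\otp(x)},\in)$ for $U_0$-almost all $x$. So in $V[G]$, for $U$-almost all $x$, the structure $(x,\lhd)$ is isomorphic to the level of $\HOD$ of rank $\otp(x)$. By \L o\'s's theorem,
$$(\HOD\cap V_\chi)^{M^*}\cong(i[\chi],i(\lhd))\cong(\chi,\lhd)\cong(\HOD\cap V_\chi)^{V[G]}.$$
Isomorphic transitive sets are equal. Thus $\kappa$ is $\HOD$-supercompact in $V[G]$.
\end{proof}

\begin{theorem}\label{thm:general}
Assume $V=\gHOD$, and let $(A,f)$ be a supercompact pattern at $\kappa$ with value $\lambda$. There is a set-generic extension in which:
\begin{enumerate}
\item $\HOD=V$ and the HOD hypothesis holds;
\item $\kappa$ is $\HOD$-supercompact, it is the first strongly compact cardinal, and $\kappa^+=\lambda$;
\item there is a club $C\s A$ in $\kappa$ consisting of cardinals $\theta$ that are measurable in $\HOD$ and satisfy $\theta^+=f(\theta)$.
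\end{enumerate}
\end{theorem}

\begin{proof}
Let $G\s\dP$ be generic with $b_0\in G$. Clause (1) follows from Theorem~\ref{thm:hom} and Lemma~\ref{lem:hod}. By Theorem~\ref{thm:sc}, $\kappa$ is $\HOD$-supercompact, and $\kappa^+=\lambda$ by Lemmas~\ref{lem:preserve} and~\ref{lem:collapse}.

Let $C$ be the set of limit points of $\Gamma$ below $\kappa$. Since $\kappa$ is regular and uncountable in $V[G]$, this is a club. Lemma~\ref{lem:club} gives (3), because a node with $o(\theta)>0$ is measurable in $V$.

Finally, all sufficiently large successor cardinals of $V[G]$ are successor cardinals in $\HOD$. Weak covering fails at each singular member of $C$, and these are unbounded in $\kappa$. By Fact~\ref{fact:goldberg}, no cardinal below $\kappa$ is strongly compact.
\end{proof}

\begin{proof}[Proof of the Main Theorem]
By Fact~\ref{fact:prep} we may assume $V=\gHOD$. Put $A=\kappa$ and $f(\alpha)=|\alpha|^{++}$. The cardinal $\lambda=\kappa^{++}$ is admissible over $\kappa$, and every measure on $\cP_\kappa(\chi)$ with $\chi\geq\lambda$ gives $j(f)(\kappa)=\lambda$. Theorem~\ref{thm:general} yields the required model, with $\theta^+=(\theta^{++})^{\HOD}$ for all $\theta\in C$.

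For the last assertion, let $\lambda$ be the least inaccessible (respectively, measurable) cardinal above $\kappa$, and let $f(\alpha)$ be the least such cardinal above $\alpha$. Every measure on $\cP_\kappa(\chi)$ with $\chi\geq2^\lambda$ gives $j(f)(\kappa)=\lambda$, and so do its projections to $\cP_\kappa(\chi')$ for $\lambda\leq\chi'\leq\chi$. Apply Theorem~\ref{thm:general} again.
\end{proof}

\begin{remark}
Suppose that $V=\gHOD$, $\kappa$ is extendible, and there is a supercompact cardinal above $\kappa$; let $\lambda$ be the least one. Let $A$ be the set of supercompact cardinals below $\kappa$, and let $f(\alpha)=\min(A\setminus(\alpha+1))$. If $\eta$ is large and $j\colon V_\eta\to V_\zeta$ has critical point $\kappa$ with $j(\kappa)>\eta$, then $\kappa$ and $\lambda$ are consecutive members of $j(A)$. The measures derived from such embeddings show that $(A,f)$ is a supercompact pattern. So Theorem~\ref{thm:general} gives a club on which both $\theta$ and $\theta^+$ are supercompact in $\HOD$.
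\end{remark}

\section{On the optimality of the construction}\label{sec:opt}

The hypothesis of Theorem~\ref{thm:general} is necessary, for any weak extender model.

\begin{prop}\label{prop:converse}
Let $N$ be a weak extender model for the supercompactness of $\kappa$, and let $A\s\kappa$ and $f\colon\kappa\to\kappa$ belong to $N$. Suppose that $C\s A$ is a club in $\kappa$ consisting of cardinals $\theta$ with $\theta^+=f(\theta)$. Put $\lambda=\kappa^+$. Then, in $N$, the pair $(A,f)$ is a supercompact pattern at $\kappa$ with value $\lambda$.
\end{prop}

\begin{proof}
The cardinal $\lambda$ is regular in $N$. For $\mu<\lambda$ the set $\cP_\kappa(\mu)$ has size at most $\kappa$, since $\kappa$ is inaccessible. Hence $(\mu^{<\kappa})^N<\lambda$, and $\lambda$ is admissible over $\kappa$ in $N$.

Given $\chi\geq\lambda$, let $U$ be a measure on $\cP_\kappa(\chi)$ with $\cP_\kappa(\chi)\cap N\in U$ and $U\cap N\in N$. For $U$-almost all $x$ we have $x\cap\kappa\in C$ and $\otp(x\cap\lambda)=(x\cap\kappa)^+=f(x\cap\kappa)$. So $U\cap N$ is the required measure in $N$.
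\end{proof}

\begin{proof}[Proof of the Characterization Theorem]
Theorem~\ref{thm:general} shows that (1) implies (2), with $C$ consisting of $\HOD$-measurable cardinals. In an extension as in (2), the HOD hypothesis holds by Lemma~\ref{lem:hod}. By Fact~\ref{fact:woodin}, $V$ is then a weak extender model for the supercompactness of $\kappa$, and Proposition~\ref{prop:converse} gives (1).
\end{proof}

\begin{cor}\label{cor:optimal}
Assume the HOD hypothesis and let $\kappa$ be $\HOD$-supercompact. Then $\kappa$ is supercompact in $\HOD$. If $\theta^+$ is inaccessible (respectively, measurable) in $\HOD$ for club many $\theta<\kappa$, then so is $\kappa^+$.
\end{cor}

\begin{proof}
The first assertion follows from Fact~\ref{fact:woodin}. For the second, apply Proposition~\ref{prop:converse} to $N=\HOD$, the function $f(\theta)=|\theta|^+$, and the set $A$ of those $\theta$ for which $f(\theta)$ is inaccessible (respectively, measurable) in $\HOD$. In $\HOD$, the cardinal $\lambda=(\kappa^+)^V$ then has this property in an ultrapower closed under $2^\lambda$-sequences. So it has the property in $\HOD$.
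\end{proof}

These results settle the behavior of $\theta$ and $\theta^+$ on a single club. They do not determine how close the whole club filter on $\kappa$ can be to an ultrafilter on $\HOD$. By results in \cite{Gol24}, a cardinal that is $\omega$-strongly measurable in $\HOD$ carries a club of $\HOD$-regular cardinals, so the following asks for a different strengthening of the theorem of \cite{JKP26}. We have not been able to decide it.

\begin{question*}
Is it consistent with the HOD hypothesis that a $\HOD$-supercompact cardinal is $\omega$-strongly measurable in $\HOD$?
\end{question*}

\begin{thebibliography}{Gols16}

\bibitem[BU17]{BU17}
O.~Ben-Neria and S.~Unger, \emph{Homogeneous changes in cofinalities with applications to HOD}, J. Math. Log. 17 (2017), 1750007.

\bibitem[CFG15]{CFG15}
J.~Cummings, S.-D.~Friedman and M.~Golshani, \emph{Collapsing the cardinals of HOD}, J. Math. Log. 15 (2015), 1550007.

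\bibitem[DGS88]{DGS88}
A.~Dow, A.~V.~Gubbi and A.~Szyma\'nski, \emph{Rigid Stone spaces within ZFC}, Proc. Amer. Math. Soc. 102 (1988), 745--748.

\bibitem[FHR15]{FHR15}
G.~Fuchs, J.~D.~Hamkins and J.~Reitz, \emph{Set-theoretic geology}, Ann. Pure Appl. Logic 166 (2015), 464--501.

\bibitem[FW91]{FW91}
M.~Foreman and W.~H.~Woodin, \emph{The generalized continuum hypothesis can fail everywhere}, Ann. of Math. 133 (1991), 1--35.

\bibitem[Git86]{Git86}
M.~Gitik, \emph{Changing cofinalities and the nonstationary ideal}, Israel J. Math. 56 (1986), 280--314.

\bibitem[Git99]{Git99}
M.~Gitik, \emph{On closed unbounded sets consisting of former regulars}, J. Symb. Log. 64 (1999), 1--12.

\bibitem[GM18]{GM18}
M.~Gitik and C.~Merimovich, \emph{Some applications of supercompact extender based forcings to HOD}, J. Symb. Log. 83 (2018), 461--476.

\bibitem[Gol24]{Gol24}
G.~Goldberg, \emph{Strongly compact cardinals and ordinal definability}, J. Math. Log. 24 (2024), 2250010.

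\bibitem[Gols16]{Gols16}
M.~Golshani, \emph{All uncountable regular cardinals can be inaccessible in HOD}, arXiv:1608.00732.

\bibitem[GOP24]{GOP24}
G.~Goldberg, J.~Osinski and A.~Poveda, \emph{On the optimality of the HOD dichotomy}, arXiv:2411.03558.

\bibitem[JKP26]{JKP26}
H.~Jakob, E.~Kaplan and A.~Poveda, \emph{HOD-supercompactness and the optimality of Woodin's HOD dichotomy}, arXiv:2611.37205.

\bibitem[Kan09]{Kan09}
A.~Kanamori, \emph{The higher infinite}, second edition, Springer, 2009.

\bibitem[Mag76]{Mag76}
M.~Magidor, \emph{How large is the first strongly compact cardinal? or A study on identity crises}, Ann. Math. Logic 10 (1976), 33--57.

\bibitem[Men75]{Men75}
T.~K.~Menas, \emph{On strong compactness and supercompactness}, Ann. Math. Logic 7 (1974/75), 327--359.

\bibitem[Mer16]{Mer16}
C.~Merimovich, \emph{Supercompact extender based Magidor--Radin forcing}, arXiv:1608.00518.

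\bibitem[Mit82]{Mit82}
W.~Mitchell, \emph{How weak is a closed unbounded ultrafilter?}, Logic Colloquium '80, North-Holland, 1982, 209--230.

\bibitem[Rad82]{Rad82}
L.~B.~Radin, \emph{Adding closed cofinal sequences to large cardinals}, Ann. Math. Logic 22 (1982), 243--261.

\bibitem[Rei07]{Rei07}
J.~Reitz, \emph{The ground axiom}, J. Symb. Log. 72 (2007), 1299--1317.

\bibitem[Sol74]{Sol74}
R.~M.~Solovay, \emph{Strongly compact cardinals and the GCH}, Proceedings of the Tarski Symposium, Proc. Sympos. Pure Math. 25, Amer. Math. Soc., 1974, 365--372.

\bibitem[Woo10]{Woo10}
W.~H.~Woodin, \emph{Suitable extender models I}, J. Math. Log. 10 (2010), 101--339.

\end{thebibliography}

\end{document}
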